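# How badly can the orthoplex unfold?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devadoss and Harvey proved that for $n\ge5$ the $n$-orthoplex has a ridge unfolding in which two of its $2^n$ facets overlap. We show that for $n\ge7$ one eighth of all the facets can share an interior point, and that more than one quarter never can. For large $n$, the whole boundary can be unfolded into the volume of only $n^{11}$ facets, and polynomial growth is unavoidable. The proportion of unfoldings that are nets is doubly exponentially small. For $n\ge13$, the shortest overlapping chain has exactly eight facets. No proof uses a computer.

## 1. Known and new results

The $n$-orthoplex is $\operatorname{conv}\{\pm e_1,\dots,\pm e_n\}$. Its $2^n$ facets are regular simplices, and their adjacency graph is the cube graph $Q_n$. Each spanning tree of $Q_n$ determines a *ridge unfolding* of the boundary into $\mathbb R^{n-1}$.

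The *thickness* of an unfolding is the largest number of facets with a common interior point. A *net* is an unfolding of thickness 1. A polytope is *all-net* if all its ridge unfoldings are nets.

**Previous work.** The all-net regular polytopes have been classified.

- The Platonic solids are all-net (Horiyama and Shoji [7]), and so are all cubes (DeSplinter, Devadoss, Readyhough and Wimberly [3]).
- Devadoss and Harvey [4] proved that all simplices and the 4-orthoplex are all-net, and that the $n$-orthoplex for $n\ge5$ and the 600-cell are not.
- Devadoss, Harvey and Richter [5] completed the classification in 2026 by showing that the 24-cell and the 120-cell are not all-net.

So in dimensions $n\ge5$ the orthoplex is the only regular polytope that can unfold with overlap. The negative results above each exhibit one pair of overlapping facets. For $n>9$, the example in [4] is a chain of ten facets, and the authors ask whether it is the shortest.

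Akitaya et al. [1] constructed 3-dimensional polyhedra with edge unfoldings of arbitrarily large thickness, and proposed determining the largest thickness for specific polyhedra. Benton and O'Rourke [2] constructed polyhedra whose proportion of nets tends to zero. I know of no earlier result of either kind for ridge unfoldings of regular polytopes.

**New results.** Let $\theta_n$ be the largest thickness of a ridge unfolding of the $n$-orthoplex. The theorem of [4] says that $\theta_n\ge2$ for $n\ge5$. We determine $\theta_n$ to within a factor of two.

**Theorem 1.** *For every $n\ge7$,*
$$2^{n-3}\le\theta_n\le 2^{n-2}.$$

Overlap can also absorb almost all of the surface. Normalize volume so that one facet has volume 1. Let $V_n$ be the least volume of the union of the facets in an unfolding. A net has volume $2^n$.

**Theorem 2.** *For all sufficiently large $n$,*
$$\sqrt n/6\le V_n\le n^{11}.$$

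In an unfolding of volume at most $n^{11}$, all but a fraction $1/n$ of the surface lands on points that are covered at least $2^n/n^{12}$ times.

Let $p_n$ be the proportion of spanning trees of $Q_n$ that give nets.

**Theorem 3.** *For every $n\ge13$,*
$$\exp(-2^n\ln n)\le p_n\le\exp\left(-10^{-6}\,2^n/n^3\right).$$
*In particular, almost every unfolding overlaps, and $\log_2\ln(1/p_n)=n+O(\log n)$.*

The last theorem answers the question of [4] for all $n\ge13$. A *chain* is the unfolding of a path in $Q_n$.

**Theorem 4.** *For $n\ge3$, no chain of at most seven facets overlaps itself. For every $n\ge13$, some chain of eight facets does.*

## 2. Words and drift

We use the coordinates of [4]. Put
$$x=\frac2{n-1},\qquad H=\Big\{y\in\mathbb R^n:\sum_i y_i=1\Big\},\qquad \Delta=\{y\in H:y\ge0\}.$$
Define linear involutions $R_i$ of $\mathbb R^n$ by
$$(R_iy)_i=-y_i,\qquad (R_iy)_j=y_j+xy_i\quad(j\ne i).$$
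On $H$, the map $R_i$ is the orthogonal reflection in the wall $y_i=0$ of $\Delta$.

A walk in $Q_n$ is recorded by the word $w=w_1\cdots w_k$ of its edge directions. The word is *valid* if the walk repeats no vertex. Write $\bar w$ for the reversed word, and put
$$M_w=R_{w_1}\cdots R_{w_k},\qquad y^w=M_w^{-1}y=R_{w_k}\cdots R_{w_1}y .$$

Label the vertices $\pm e_i$ of the orthoplex by $i$. If one facet of an unfolding is placed at $\Delta$, then the facet reached by a walk $w$ in the tree is placed at $M_w\Delta$. A point with barycentric coordinates $y$ relative to the first facet has coordinates $y^w$ relative to the second. So the two facets overlap exactly when some $y\in\mathbb R^n$ satisfies $y>0$ and $y^w>0$ coordinatewise. (Such a $y$ can be rescaled to lie in $H$.)

Every subtree of $Q_n$ extends to a spanning tree, so it suffices to produce overlaps on subtrees.

Each step from $y$ to $y^w$ negates one coordinate and adds a common increment to all the others. Call the sum of these increments the *drift*:
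$$D_w(y)=x\sum_{s=1}^k\big(y^{w_1\cdots w_{s-1}}\big)_{w_s}.$$
It is linear in $y$. If the letter $j$ does not occur in $w$, then
$$(y^w)_j=y_j+D_w(y),\qquad e_j^w=e_j,\qquad D_w(e_j)=0.\tag{1}$$

Put $\varphi(w)=D_w(e_{w_1})$. By (1), appending a new letter to $w$ multiplies $\varphi(w)$ by $1+x$.

The following table gives $e_1^w$. Each row comes from an earlier one by a single reflection. All coordinates after the third equal $\varphi(w)$.

| $w$ | first | second | third | $\varphi(w)$ |
|---|---|---|---|---|
| 1 | $-1$ | $x$ | $x$ | $x$ |
| 12 | $-1+x^2$ | $-x$ | $x+x^2$ | $x+x^2$ |
| 123 | $-1+2x^2+x^3$ | $-x+x^2+x^3$ | $-x-x^2$ | $x+2x^2+x^3$ |
| 121 | $1-x^2$ | $-2x+x^3$ | $x^2+x^3$ | $x^2+x^3$ |
| 1213 | $1-x^2+x^3+x^4$ | $-2x+2x^3+x^4$ | $-x^2-x^3$ | $x^2+2x^3+x^4$ |
| 12132 | $a$ | $b$ | $-c$ | $-d$ |

Here
$$\begin{aligned}a&=1-3x^2+x^3+3x^4+x^5,& b&=2x-2x^3-x^4,\\ c&=3x^2+x^3-2x^4-x^5,& d&=x^2(1-2x-3x^2-x^3).\end{aligned}$$

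## 3. The shortest overlapping chain

**Lemma 5.** *If $u$ is valid, $|u|\le4$ and $y\ge0$, then $D_u(y)\ge0$.*

*Proof.* By (1), $D_u(e_j)$ is either $0$ or the value of $\varphi$ on the suffix of $u$ starting at the first $j$. Up to renaming letters, the nonempty valid words of length at most four are
$$1,\quad12,\quad121,\quad123,\quad1213,\quad1231,\quad1232,\quad1234.$$
The table shows that $\varphi>0$ for the first five. Its row 123 gives
$$\varphi(1231)=x^2(1+x)(2+x),\quad \varphi(1232)=x+x^2(1+x)^2,\quad\varphi(1234)=x(1+x)^3.$$
These are also positive, and the lemma follows by linearity. ∎

**Proof of Theorem 4.** Call a letter a *singleton* of a word if it occurs exactly once.

Every nonempty valid word of length at most five has a singleton. This is clear if it uses at least three letters. Otherwise it is 1, 12 or 121 up to renaming.

A valid word of length six has a singleton in one of positions 2–5. To see this, note that it uses at least three letters. It cannot consist of three letters used twice each, since the walk would be closed, so it has a singleton. If singletons occurred only at the ends, deleting them would leave a valid word of length four or five with no singleton, which is impossible.

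Hence every nonempty valid word of length at most six has the form $w=u\,i\,v$, where $i$ is a singleton and $|u|,|v|\le4$. Suppose that $y>0$ and $z=y^w>0$. By (1) and Lemma 5,
$$(y^u)_i=y_i+D_u(y)>0,\qquad (y^{ui})_i=(z^{\bar v})_i=z_i+D_{\bar v}(z)>0.$$
These two numbers are negatives of each other, a contradiction. This proves the first assertion.

Now let $n\ge13$, so that $x\le1/6$, and take
$$w=1213243.$$
Identify vertices of $Q_n$ with subsets of $\{1,\dots,n\}$. The walk visits $\varnothing,1,12,2,23,3,34,4$, so $w$ is valid. Put $c'=c+xd$. Applying $R_4$ and then $R_3$ to the last row of the table shows that the first four coordinates of $e_1^w$ are
$$a-xd-xc',\qquad b-xd-xc',\qquad c',\qquad d-xc'.$$
We have $0<d<x^2$, $0<c'<4x^2$ and $a,b>x>5x^3$. So the first three are positive. The fourth equals
$$x^2(1-5x-5x^2+3x^3+4x^4+x^5),$$
which is positive because $1-5x-5x^2\ge1/36$.

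Take $y=e_1+\varepsilon(e_2+e_3+e_4)+K\sum_{j\ge5}e_j$. By (1), the first four coordinates of $y^w$ do not depend on $K$, and they are positive for small $\varepsilon>0$. The other coordinates are then positive for large $K$. Thus $y>0$ and $y^w>0$. ∎

## 4. Thickness

The next lemma turns one word of negative drift into exponentially many overlapping facets.

**Lemma 6.** *Suppose that $w$ is a valid word in the letters $1,\dots,m$, where $m<n$, and that $\varphi(w)<0$. Then $\theta_n\ge2^{n-m}$.*

*Proof.* The drift $D_w(y)$ depends only on $y_1,\dots,y_m$. By continuity we can choose these positive with $D_w(y)<0$. Set $y_j=-D_w(y)$ for $j>m$, and rescale so that $y\in H$. Then $y>0$. By (1), $(y^w)_j=0$ for $j>m$, so
$$R_j\,y^w=y^w\qquad(j>m).\tag{2}$$

Write $Q_n=Q_m\times Q_{n-m}$. Let $P$ be the path in $Q_m$ that starts at $0$ and spells $w$, and let $h$ be its last vertex. Take all the paths $P\times\{z\}$ for $z\in Q_{n-m}$, together with any spanning tree of $\{h\}\times Q_{n-m}$. Their union is a tree.

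Unfold this tree, and let $p$ be the point with coordinates $y$ relative to the facet $(0,0)$. It has coordinates $y^w$ relative to $(h,0)$. By (2), it has these same coordinates relative to every $(h,z)$. Walking back along $P\times\{z\}$, it has coordinates $y$ relative to every $(0,z)$. So $p$ is interior to all $2^{n-m}$ facets $(0,z)$. ∎

**Proof of Theorem 1.** For $n\ge8$ we have $x\le2/7$, so $1-2x-3x^2-x^3\ge55/343$. Hence $\varphi(12132)=-d<0$.

For $n=7$ we have $x=1/3$. Use the word $1232123$, which visits $\varnothing,1,12,123,13,3,23,2$ and is therefore valid. The values of $\varphi$ on its successive prefixes are
$$\frac13,\quad\frac49,\quad\frac{16}{27},\quad\frac{43}{81},\quad\frac{64}{243},\quad\frac{172}{729},\quad-\frac{68}{2187}.$$
In both cases Lemma 6 with $m=3$ gives $\theta_n\ge2^{n-3}$.

For the upper bound, suppose that $t$ facets of an unfolding share an interior point. By Theorem 4, their pairwise distances in the spanning tree are at least 7. The balls of radius 3 about them in the tree are therefore disjoint. Each ball has at least four vertices, so $4t\le2^n$. ∎

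## 5. Nets exist but are rare

### The lower bound in Theorem 3

The graph $Q_n$ has at most $n^{2^n}$ spanning trees, since a rooted tree is determined by the parent of each vertex. So it suffices to find one net.

Join each nonempty set $U$ to $U\setminus\{\max U\}$. Suppose that a point $p$ is interior to the facet $U=\{u_1<\dots<u_r\}$ of this unfolding. Follow the coordinates of $p$ along the walk $u_r\cdots u_1$ from $U$ to $\varnothing$. They all start positive, and the letters are distinct. Inductively, each step negates a positive coordinate and increases all the others. So, relative to the facet $\{u_1,\dots,u_s\}$, every coordinate outside $U$ is positive, and coordinate $u_{s+1}$ is negative if $s<r$.

It follows that $U$ is the output of this procedure: start at $\varnothing$, and for $k=1,\dots,n$ move in direction $k$ exactly when the current $k$th coordinate of $p$ is negative. Thus $p$ determines $U$, and the unfolding is a net.

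### The upper bound in Theorem 3

Let $T$ be a uniformly random spanning tree of $Q_n$. We gather information about $T$ by randomized *tests* of edges. Let $F$ be the set of edges accepted so far.

**Lemma 7.** *Suppose that edges are chosen adaptively for testing, and that each chosen edge is previously untested and has an endpoint not incident with $F$. The tests can be defined so that every accepted edge lies in $T$, and each test accepts with probability exactly $1/n$ given all earlier outcomes.*

*Proof.* We maintain weights $\lambda_e\in[0,1]$, equal to 1 on untested edges, such that the conditional law of $T$ is proportional to
$$\mathbf 1[F\subseteq T]\prod_{e\in T}\lambda_e .$$
Let $e$ be the next edge, with an endpoint $v$ not incident with $F$. Let $\pi$ be the conditional probability that $e\in T$.

Given a tree containing $F$ but not $e$, add $e$ and delete the other edge at $v$ of the resulting cycle. The new tree contains $F$ and $e$, and its weight is no smaller. This map is at most $(n-1)$-to-one. Hence $1-\pi\le(n-1)\pi$, that is, $\pi\ge1/n$.

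Accept $e$ if $e\in T$ and an independent coin with success probability $1/(n\pi)$ succeeds. On acceptance, add $e$ to $F$. On rejection, set $\lambda_e=1-1/(n\pi)$. By Bayes' rule the conditional law keeps the stated form. ∎

Put $L=n(n-1)(n-2)(n-3)$. Call a directed path *bad* if its word is $1213243$ up to renaming letters. There are $2^nL$ bad paths, and each vertex lies on $8L$ of them. By Section 3, a tree containing a bad path does not give a net.

We run $2^n/128$ trials. Each trial builds a path with at most eight vertices. A vertex is *used* if it lies on the path of an earlier trial. At most $2^n/16$ vertices are ever used, so at least half of the bad paths avoid the used vertices. We can therefore start each trial at a vertex $v_0$ from which at least $L/2$ such bad paths begin.

Given $v_0,\dots,v_s$ with $s<7$, test in a fixed order the edges from $v_s$ to unused vertices outside $\{v_0,\dots,v_s\}$. Stop at the first accepted edge, and call its other endpoint $v_{s+1}$. The trial ends when no edge is accepted or when $v_7$ is reached. Every edge tested at an earlier stage meets a used vertex or one of $v_0,\dots,v_{s-1}$, so Lemma 7 applies.

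A given seven-edge path from $v_0$ through unused vertices is produced with conditional probability at least
$$\Big(\tfrac1n\big(1-\tfrac1n\big)^{n-1}\Big)^7\ge(\mathrm en)^{-7}.$$
These events are disjoint for different paths. So, whatever happened before, each trial finds a bad path in $T$ with probability at least $L/(2\mathrm e^7n^7)$. Since $L\ge n^4/2$ for $n\ge13$,
$$p_n\le\exp\Big(-\frac{2^n}{512\,\mathrm e^7n^3}\Big)\le\exp\big(-10^{-6}\,2^n/n^3\big).$$
This proves Theorem 3. ∎

## 6. Volume

Throughout this section $n$ is sufficiently large.

### 6.1 The lower bound in Theorem 2

Let $w$ be a valid word of length $k\ge1$ with $kx\le1/4$. We claim that
$$\operatorname{vol}(\Delta\cap M_w\Delta)\le4kx.\tag{3}$$

For $y\in\Delta$, let $A$ be the sum of the absolute values of the $k$ increments in the passage from $y$ to $y^w$. At every stage, coordinate $j$ is within $A$ of $\pm y_j$, where the sign records the parity of the number of occurrences of $j$ so far. Hence $A\le x\sum_s(y_{w_s}+A)$, which gives $A\le2x\sum_sy_{w_s}$.

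Since $w$ is valid, some letter $i$ occurs an odd number of times. If $y^w\ge0$, then $y_i\le A$. As $2kx\le1/2$, this implies
$$y_i\le4x\sum_{s:\,w_s\ne i}y_{w_s}.$$
A uniform point of $\Delta$ is a vector of independent mean-one exponential variables divided by its sum. The last inequality is homogeneous, and the exponential density is at most 1. So the inequality holds with probability at most $4kx$, which proves (3).

In any spanning tree, take a subtree with $t=\lfloor(4x)^{-1/2}\rfloor$ vertices. By (3), the union of its facets has volume at least
$$t-\binom t2\,4tx\ \ge\ \frac t2\ \ge\ \frac{\sqrt n}6 .$$

### 6.2 An almost closed chain

The upper bound rests on a chain whose first and last facets nearly coincide. Nearly closed chains of regular tetrahedra were studied by Elgersma and Wagon [6]. Our chain must also be a path in $Q_n$ and use few letters.

Put
$$q=\lceil1.1\log_2n\rceil,\qquad m=9q.$$
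Matrix norms are operator norms. The notation $\tilde O(f)$ means a quantity of norm at most $f\cdot(\log n)^{O(1)}$, with absolute implied constants.

**Proposition 8.** *There is a nonempty valid word $W$ in the letters $1,\dots,m$ such that the linear part of the isometry $M_W$ of $H$ is within $n^{-4}$ of the identity.*

Take $e_n$ as the origin of $H$. Then $R_1,\dots,R_m$ are linear reflections, with unit normals $\nu_i$ satisfying $\langle\nu_i,\nu_j\rangle=-1/(n-1)$ for $i\ne j$. They fix the orthogonal complement of $\operatorname{span}(\nu_1,\dots,\nu_m)$, so we regard them as elements of $\mathrm O(m)$.

The Gram matrix of the $\nu_i$ is $I+O(m/n)$. Their span therefore has an orthonormal basis $f_i=\nu_i+O(m/n)$. In this basis:

- $R_i$ is within $O(m/n)$ of a diagonal sign matrix;
- $(R_iR_j)^2$ is a rotation of the plane $\operatorname{span}(\nu_i,\nu_j)$ through the angle $\pm\delta$, where $\delta=4\arcsin\frac1{n-1}\sim\frac4n$.

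Put $E_{ij}=f_if_j^{\mathsf T}-f_jf_i^{\mathsf T}$. Call a family $(g_{ij})_{i<j}$ in $\mathrm{SO}(m)$ *standard* if
$$g_{ij}=\exp\big(\delta(E_{ij}+N_{ij})\big),\qquad N_{ij}\text{ skew-symmetric},\quad\|N_{ij}\|\le(\log n)^4/n.$$

The proof of Proposition 8 has three steps. A standard family generates a fine approximation of $\mathrm{SO}(m)$ quickly (Lemma 9). This forces product sets to grow (Lemma 10). Finally, the required products can be realized by valid words.

The first step uses the commutator idea of the Solovay–Kitaev theorem. Put $\varepsilon=n^{-6}$.

**Lemma 9.** *There is $\ell=\tilde O(n)$ such that, for every standard family, each $h\in\mathrm{SO}(m)$ is at distance less than $\varepsilon$ from a product of at most $\ell$ elements $g_{ij}^{\pm1}$.*

*Proof.* Put $g_{ji}=g_{ij}^{-1}$ and $g^{(1)}_{ij}=g_{ij}$. Let $g_{ij}^{(k+1)}$ be the group commutator of $g_{il}^{(k)}$ and $g_{lj}$, for some $l\notin\{i,j\}$.

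We have $E_{il}E_{lj}-E_{lj}E_{il}=E_{ij}$. Also, for $g=I+A$ and $g'=I+B$,
$$gg'g^{-1}g'^{-1}-I=(AB-BA)\,g^{-1}g'^{-1}.$$
By induction, for $k\le7$ the element $g_{ij}^{(k)}$ is a product of at most $4^k$ generators, and
$$g_{ij}^{(k)}=I+\delta^kE_{ij}+\tilde O(n^{-k-1}).\tag{4}$$

By Givens elimination, $h$ is a product of $O(m^2)$ rotations $\exp(\alpha E_{ij})$ with $|\alpha|\le\pi$. Replace each by $g_{ij}^{\lfloor\alpha/\delta\rfloor}$. Since $\|\exp X-\exp Y\|\le\|X-Y\|$ for skew-symmetric $X,Y$, we obtain a product $h_1$ of $\tilde O(n)$ generators with $h_1^{-1}h=I+\tilde O(n^{-1})$.

Suppose that $h_k^{-1}h=I+\tilde O(n^{-k})$, where $1\le k\le6$. Write $h_k^{-1}h=\exp X$ with $X=\sum_{i<j}X_{ij}E_{ij}$ and $X_{ij}=\tilde O(n^{-k})$. The integers $t_{ij}=\lfloor X_{ij}/\delta^{k+1}\rfloor$ are $\tilde O(n)$. By (4),
$$\prod_{i<j}\big(g_{ij}^{(k+1)}\big)^{t_{ij}}=I+X+\tilde O(n^{-k-1})+\tilde O(n^{-2k})=\exp X+\tilde O(n^{-k-1}).$$
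Multiply $h_k$ on the right by this product to get $h_{k+1}$. This uses $\tilde O(n)$ more generators, and $h_{k+1}^{-1}h=I+\tilde O(n^{-k-1})$. The element $h_7$ is the required product. ∎

The next lemma adapts the familiar averaging argument that small diameter implies expansion in a Cayley graph (Aldous; Babai and Szegedy).

Call a finite set $\mathcal B\subset\mathrm{SO}(m)$ *rich* if there are $h\in\mathcal B$ and a standard family such that, for all $i<j$, the set $\mathcal B$ contains $g_{ij}h$ or $g_{ij}^{-1}h$.

**Lemma 10.** *There is a positive integer $J=\tilde O(n)$ such that, for any rich sets $\mathcal B_1,\dots,\mathcal B_J$, the product set $\mathcal B_1\cdots\mathcal B_J$ contains an element within $n^{-4}$ of $I$.*

*Proof.* Let $\mu$ be Haar probability measure on $\mathrm{SO}(m)$. Let $A_0$ be the open $\varepsilon$-ball about $I$, and put $\beta=\mu(A_0)$. A maximal $\varepsilon$-separated subset of $\mathrm{SO}(m)$ has at most $(3/\varepsilon)^{m^2}$ points, by comparing volumes in the normed space of $m\times m$ matrices. Hence $\beta\ge(\varepsilon/3)^{m^2}$.

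Let $A_s$ be the open $\varepsilon$-neighbourhood of $A_{s-1}\mathcal B_s$. Fix $s$, and write
$$A=A_{s-1},\qquad\gamma=\mu(A_s)-\mu(A),\qquad\psi(g)=\mu(Ag\setminus A).$$
Invariance of $\mu$ gives $\psi(g^{-1})=\psi(g)$ and $\psi(gg')\le\psi(g)+\psi(g')$.

Let $h$ and $(g_{ij})$ witness that $\mathcal B_s$ is rich. The set $A_sh^{-1}$ has measure $\mu(A)+\gamma$. It contains $A$, one of $Ag_{ij}^{\pm1}$ for each pair, and $Ag$ for every $g\in A_0$. So $\psi\le\gamma$ on $A_0$ and on all the $g_{ij}^{\pm1}$. By Lemma 9, $\psi\le(\ell+1)\gamma$ everywhere.

By Fubini's theorem, $\int\psi\,d\mu=\mu(A)(1-\mu(A))$. Therefore
$$\mu(A_s)\ge\mu(A_{s-1})+\frac{\mu(A_{s-1})\big(1-\mu(A_{s-1})\big)}{\ell+1}.$$
While the measure is at most $1/2$, each step multiplies it by at least $1+\frac1{2\ell+2}$. Afterwards, each step multiplies the measure of the complement by at most $1-\frac1{2\ell+2}$. So $\mu(A_J)>1-\beta$ for some $J=O(\ell\log(1/\beta))=\tilde O(n)$ that does not depend on the sets $\mathcal B_s$.

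It follows that $A_J$ meets $A_0$. The metric is bi-invariant, so each point of $A_J$ is within $(J+1)\varepsilon$ of $\mathcal B_1\cdots\mathcal B_J$. Thus some product is within $(J+2)\varepsilon\le n^{-4}$ of $I$. ∎

**Proof of Proposition 8.** Divide the $m$ letters into $q$ groups of nine. Identify the vertices of $Q_q$ with the vertices of $Q_m$ that are constant on every group.

Take the first $Jm(m-1)$ edges of a Hamiltonian path of $Q_q$. There are enough edges because $2^q\ge n^{1.1}$. Divide them into $J$ consecutive blocks of $m(m-1)$ edges. Within each block, assign each ordered pair $(i,j)$ of distinct letters to one edge.

Consider an edge that flips the group $\Gamma$ and is assigned the pair $(i,j)$. List $\Gamma$ as $b_1,\dots,b_9$ so that $\{i,j\}\cap\Gamma\subseteq\{b_1,b_2\}$. Replace the edge by either of the two *segments*
$$b_1b_2b_3b_4b_5\;ji\;b_6\;ij\;b_7b_8b_9,\qquad b_1b_2b_3b_4b_5\;ij\;b_6\;ij\;b_7b_8b_9.\tag{5}$$

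*Every choice of segments gives a valid word.* First use just $b_1\cdots b_9$ for each edge. This gives a path, which we call the base path. Indeed, each intermediate vertex is nonconstant on exactly one group, and so determines its edge of $Q_q$.

Let $v$ be the base vertex reached after $b_5$. Write $v+i$ for $v$ with coordinate $i$ flipped. Each word in (5) replaces the step from $v$ to $v+b_6$ by a detour through four vertices:
$$v+j\ \text{ or }\ v+i,\qquad v+i+j,\qquad v+i+j+b_6,\qquad v+j+b_6 .$$
These are distinct from one another and from $v$ and $v+b_6$.

At each of them $b_3,b_4,b_5$ have been flipped and $b_7,b_8,b_9$ have not. So they also differ from all other base vertices of this segment.

Finally, a detour vertex has at least three zeros and three ones in $\Gamma$. In each other group, at least seven coordinates keep their common value. So the vertex determines $\Gamma$ and, by majority in the other groups, its edge of $Q_q$. It therefore cannot occur in another segment. This proves validity.

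*Each block gives a rich set.* Let $\mathcal B_s$ be the set of matrices $M_w$, where $w$ ranges over the possible words for block $s$. These words have even length $13m(m-1)$, so $\mathcal B_s\subset\mathrm{SO}(m)$.

Let $h$ be the product obtained by always taking the first option in (5). Switching only the segment assigned to $(i,j)$ changes $h$ to $gh$, where
$$g=M_u(R_iR_j)^2M_u^{-1}$$
and $u$ is the part of the block word before the switched pair. Since $|u|=O(m^2)$, the matrix $M_u$ is within $O(m^3/n)$ of a diagonal sign matrix. Conjugation by a sign matrix sends $E_{ij}$ to $\pm E_{ij}$. So one of $g^{\pm1}$ equals $\exp(\delta(E_{ij}+N))$ with $N$ skew-symmetric and $\|N\|=O(m^3/n)$. Hence $\mathcal B_s$ is rich.

Lemma 10 now gives a choice of segments whose concatenation $W$ satisfies $\|M_W-I\|\le n^{-4}$. ∎

### 6.3 The upper bound in Theorem 2

We use copies of $W$ to stack exponentially many pieces of the unfolding almost exactly on top of one another.

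Since $W$ is valid and nonempty, some letter $*$ occurs in it an odd number of times. Put $r=\lceil\log_2n\rceil$. Split the $n$ coordinates into three sets, of sizes $m-1$, $r$ and $n-m-r+1$, and call the last set $Z$. Correspondingly write
$$Q_n=X\times Y\times Q_Z,\qquad X=Q_{m-1},\quad Y=Q_r,$$
where the vertices of $Q_Z$ are the subsets of $Z$.

Identify the letters of $W$ other than $*$ with the coordinates of $X$. For $i\in Z$, let $W_i$ be $W$ with $*$ replaced by $i$. Let $\xi\in X$ be the total displacement of $W$ in $X$. For $z\subseteq Z$, put $\xi_z=|z|\,\xi \pmod 2$.

Choose distinct *addresses* $\alpha_i\in Y$ for $i\in Z$. Fix a spanning tree $S$ of $Y$, a spanning tree $\tau_0$ of $X$, and a spanning tree $\tau$ of $Q_m$ that contains the path from $0$ spelled by $W$. Root all three at $0$.

**The spanning tree.** Take the following edges of $Q_n$.

1. For each $z\subseteq Z$, take the tree $S_z=\{\xi_z\}\times S\times\{z\}$. Call its root $o_z=(\xi_z,0,z)$.

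2. For each nonempty $z$, put $i=\max z$ and $z'=z\setminus\{i\}$. The *double cell* $X\times\{\alpha_i\}\times\{z',z\}$ is an $m$-cube. In it, take the translate of $\tau$ rooted at $(\xi_{z'},\alpha_i,z')$, with $*$ renamed $i$. This tree contains a path spelling $W_i$ from its root to $(\xi_z,\alpha_i,z)$.

3. In each *single cell* $X\times\{\alpha\}\times\{z\}$ that is not part of a double cell, take the translate of $\tau_0$ rooted at $(\xi_z,\alpha,z)$.

The double cells are disjoint: different values of $i$ have different addresses, and for fixed $i$ the pairs $\{z',z\}$ are disjoint. So the cells in (2) and (3) partition the vertices of $Q_n$.

A single cell meets $\bigcup_zS_z$ in exactly one vertex. A double cell meets it in exactly two vertices, one in $S_{z'}$ and one in $S_z$. The pairs $\{z',z\}$ form a spanning tree of $Q_Z$. Hence the chosen edges form a spanning tree of $Q_n$.

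**Its unfolding.** Place the facet $o_\varnothing$ at $\Delta$, and let $G_z$ be the isometry that places $o_z$. Let $u_i$ spell the path in $S$ from $0$ to $\alpha_i$. The word $u_iW_i\bar u_i$ leads from $o_{z'}$ to $o_z$ in the tree, so
$$G_z=G_{z'}K_i,\qquad K_i=M_{u_i}M_{W_i}M_{u_i}^{-1}.$$

By Proposition 8 and symmetry, the linear part of $K_i$ is within $n^{-4}$ of the identity. The word defining $K_i$ omits some letter, so $K_i$ fixes a vertex of $\Delta$. The circumradius of $\Delta$ is less than 1. Hence $K_i$ moves each point within distance 4 of the centre of $\Delta$ by at most $5n^{-4}$. Since $G_z$ is a product of at most $n$ such maps, it moves each point within distance 3 of the centre by at most $5n^{-3}$.

Every facet is reached from some $o_z$ by a path in $S_z$ to the root of its cell, followed by a path inside that cell. The resulting word $u$ depends only on the address, the type of the cell, and a vertex of $\tau$ or $\tau_0$. In particular it does not depend on $z$. So the number of these words is at most
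$$2^{r+m+1}=O(n^{10.9}),$$
and every facet is placed at $G_zM_u\Delta$ for some $z$ and one of these words $u$.

Each such $u$ omits a letter, so $M_u\Delta$ shares a vertex with $\Delta$. It therefore lies within distance $1+\sqrt2<3$ of the centre. Consequently $G_zM_u\Delta$ lies in the $5n^{-3}$-neighbourhood of $M_u\Delta$.

The inradius of $\Delta$ is $1/\sqrt{n(n-1)}>1/n$. So this neighbourhood lies in a dilate of $M_u\Delta$ by the factor $1+5n^{-2}$, and its volume is at most $(1+5n^{-2})^{n-1}\le2$.

The whole unfolding is covered by $O(n^{10.9})$ such neighbourhoods. Its volume is therefore at most $n^{11}$ for large $n$. This completes the proof of Theorem 2. ∎

## 7. What remains open

We have not determined the exact constant in Theorem 1, the exponent in Theorem 2, or the polynomial factor in Theorem 3. For $5\le n\le12$, Theorem 4 gives only the lower bound of eight facets for an overlapping chain.
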